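\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\z}{\mathrm{z}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\wh}{\widehat}

\title{A short proof that matrix orthogonality in the plane\\ is scalar orthogonality in a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charlier showed that the Christoffel--Darboux (CD) kernel of a rational, diagonalizable matrix weight is equivalent to a scalar reproducing kernel on a Riemann surface, and to a reproducing kernel of polynomials if the genus is $0$. We prove both theorems, in full generality, by elementary linear algebra. All three kernels are read off from the inverse of one moment matrix. The meromorphic eigenvectors are found by row reduction, so that no analytic perturbation theory is needed.
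\end{abstract}

\section{Introduction and statement of results}

Write $\mathcal{P}_{N-1}^{j\times k}$ for the space of $j\times k$ matrices whose entries are polynomials of degree at most $N-1$, and put $\mathcal{P}_{N-1}=\mathcal{P}_{N-1}^{1\times 1}$. Let $\gamma\subset\C$ consist of finitely many oriented, piecewise smooth curves. An $r\times r$ weight $W$ on $\gamma$ defines a non-Hermitian orthogonality between matrix polynomials through
\[
\langle P,Q\rangle=\int_\gamma P(z)W(z)Q(z)\,dz .
\]
Throughout, \emph{generic} means ``outside a finite set'', and the weight is subject to the following condition.

\begin{assumption}\label{ass}
The entries of $W$ are rational functions without poles on $\gamma$, and the matrix $W(z)$ is diagonalizable for generic $z\in\C$.
\end{assumption}

The main theorem of \cite{Ch} turns this matrix orthogonality into a scalar one on an $r$-sheeted Riemann surface. We give a simpler proof, which rests on one observation: \emph{the matrix problem and the scalar problem have the same moment matrix}. The only results we quote are two textbook facts on algebraic functions. They are stated in Appendix~\ref{app}, where the surface is constructed.

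\paragraph{Earlier works.} Matrix orthogonality of this kind was introduced by Duits and Kuijlaars \cite{DK} for periodic tiling models. Charlier reduced it to a scalar orthogonality, first for one family of $2\times2$ weights \cite{Ch0} and then under Assumption~\ref{ass} \cite{Ch}. Groot and Kuijlaars \cite{GK} gave direct proofs, at the level of the polynomials, for two $2\times 2$ families. Bertola \cite{Be} recast the reduction in terms of half-differentials and their bimoments, using Szeg\H{o} kernels and the spectral theory of Lax matrices.

The tools used below are classical. The expression of a CD kernel through the inverse moment matrix is the Aitken--Berg--Collar theorem \cite[Section 2]{Si}, and for matrix weights it appears in \cite[Section 4]{DK}. Writing an eigenvector as a rational function on the spectral curve is standard in integrable systems, where it is usually done with minors, see e.g.\ \cite{Ey}. We also use the dual basis for a trace form and the B\'ezoutian of two polynomials. The theorems, and the objects in their statements, are Charlier's. Our contribution is the proof, which is compared with the original in Remark~\ref{rem:compare}.

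\paragraph{CD kernel.} Fix $N\geq 1$. If $\gamma$ is unbounded we require, as in \cite{Ch}, that $W(z)=O(z^{-2N})$ at infinity, so that the integrals below converge. An $r\times r$ matrix polynomial $\mathcal{R}_N^W(w,z)$, of degree at most $N-1$ in each variable, is called a CD kernel if it has one of the properties
\begin{align}
\int_\gamma P(w)W(w)\mathcal{R}_N^W(w,z)\,dw&=P(z) &&\text{for all } P\in\mathcal{P}_{N-1}^{r\times r},\ z\in\C, \label{rep1}\\
\int_\gamma \mathcal{R}_N^W(w,z)W(z)P(z)\,dz&=P(w) &&\text{for all } P\in\mathcal{P}_{N-1}^{r\times r},\ w\in\C. \label{rep2}
\end{align}
Such a kernel need not exist. We will see in Section~\ref{sec:proof1} that it is unique and that the two properties are equivalent.

\paragraph{The Riemann surface.} By an $r$-sheeted surface we mean a compact Riemann surface $\M$, possibly disconnected, together with a branched covering $\M\to\wh{\C}=\C\cup\{\infty\}$ of degree $r$. Points $\z,\w\in\M$ project to $z,w$. The points above a generic $z$ are denoted $z^{(1)},\dots,z^{(r)}$, in any order.

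\begin{definition}\label{def:data}
\emph{Spectral data} for $W$ consist of an $r$-sheeted surface $\M$ and meromorphic functions $\lambda$, $\e$, $\wh\e$ on $\M$, of sizes $1\times1$, $r\times 1$, $1\times r$, with the following property. For generic $z$, the matrix $E(z)$ with columns $\e(z^{(k)})$ is invertible, the rows of $E(z)^{-1}$ are the $\wh\e(z^{(k)})$, and
\begin{equation}\label{spec}
W(z)=E(z)\operatorname{diag}\big(\lambda(z^{(1)}),\dots,\lambda(z^{(r)})\big)E(z)^{-1}
=\sum_{k=1}^r \e(z^{(k)})\lambda(z^{(k)})\wh\e(z^{(k)}).
\end{equation}
\end{definition}

\begin{proposition}[{\cite[Appendix A]{Ch}}]\label{prop}
Every weight satisfying Assumption~\ref{ass} has spectral data.
\end{proposition}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

Let $\gamma_\M$ be the preimage of $\gamma$ in $\M$. Integrals over it are computed by adding the sheets first:
\begin{equation}\label{conv}
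\int_{\gamma_\M}f(\z)\,dz=\int_\gamma\ \sum_{k=1}^r f(z^{(k)})\,dz .
\end{equation}
This is the ordinary contour integral whenever the latter converges absolutely. The convention, which is implicit in \cite{Ch}, also allows $\gamma$ to pass through points where $W$ is not diagonalizable.

\begin{example}
Let $W(z)=\left(\begin{smallmatrix}1&1\\ z^3&1\end{smallmatrix}\right)$, as in \cite[Example 1.4]{Ch}. Spectral data are given by the sphere $\M=\wh\C$ with projection $z=\zeta^2$, and
\[
\lambda=1+\zeta^3,\qquad \e=(1,\ \zeta^3)^T,\qquad \wh\e=\tfrac12(1,\ \zeta^{-3}).
\]
The $(1,2)$ entry of $\e\lambda\wh\e$ is $\frac12(1+\zeta^{-3})$. If $0\in\gamma$, it is not integrable against $dz$ on a single sheet, but its sum over the two sheets equals $1$.
\end{example}

\paragraph{Main results.} Fix any spectral data. Let $\M_*$ be the part of $\M$ lying above $\C$, and let $\mathcal{Q}$ and $\wh{\mathcal{Q}}$ be the sets of poles of $\e$ and $\wh\e$. Following \cite{Ch}, set
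\begin{gather*}
L_N=\{\z\mapsto P(z)\e(\z):P\in\mathcal{P}_{N-1}^{1\times r}\},\qquad
\wh L_N=\{\z\mapsto \wh\e(\z)P(z):P\in\mathcal{P}_{N-1}^{r\times 1}\},\\
R_N^\lambda(\w,\z)=\wh\e(\w)\,\mathcal{R}_N^W(w,z)\,\e(\z).
\end{gather*}
For generic $w$ and $z$, the numbers $R_N^\lambda(w^{(j)},z^{(k)})$ are the entries of $E(w)^{-1}\mathcal{R}_N^W(w,z)E(z)$. The scalar kernel therefore determines the matrix kernel.

\begin{theorem}[{\cite[Theorem 1.5]{Ch}}]\label{thm1}
Let $W$ satisfy Assumption~\ref{ass}, let $(\M,\lambda,\e,\wh\e)$ be any spectral data for $W$, and assume that $\mathcal{R}_N^W$ exists. Then $L_N$ and $\wh L_N$ have dimension $rN$. Moreover, $R_N^\lambda(\w,\z)$ is defined for all $\w\in\M_*\setminus\wh{\mathcal{Q}}$ and $\z\in\M_*\setminus\mathcal{Q}$, and for such points:
\begin{itemize}
\item[(a)] $R_N^\lambda(\w,\cdot)\in L_N$;
\item[(b)] $R_N^\lambda(\cdot,\z)\in \wh L_N$;
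\item[(c)] $\displaystyle\int_{\gamma_\M}f(\w)\lambda(\w)R_N^\lambda(\w,\z)\,dw=f(\z)$ for all $f\in L_N$;
\item[(d)] $\displaystyle\int_{\gamma_\M}R_N^\lambda(\w,\z)\lambda(\z)f(\z)\,dz=f(\w)$ for all $f\in \wh L_N$.
\end{itemize}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof1}.
\end{proof}

\paragraph{Genus $0$ situation.} Suppose now that $\M$ is connected and of genus $0$, and choose a biholomorphism $\varphi:\wh\C\to\M$. Its projection $\phi$ is a rational function of degree $r$. Thus $\phi=a/b$, where $a,b$ are coprime polynomials, $b$ is monic, and $\max(\deg a,\deg b)=r$. Let $n_\z\in\mathbb{Z}$ be the smallest order at $\z$ of an entry of $\e$, where poles count negatively. Only finitely many $n_\z$ are non-zero, and we put
\[
d=-\sum_{\z\in\M}n_\z,\qquad g(\zeta)=\prod_{\z\neq\varphi(\infty)}\big(\zeta-\varphi^{-1}(\z)\big)^{-n_\z},\qquad h=b^{N-1}g .
\]
Define $\wh d$, $\wh g$, $\wh h$ from $\wh\e$ in the same way. The functions $h$ and $\wh h$ are those of \cite{Ch}. The scalar problem in the plane is given by
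\begin{gather*}
\mathcal{V}=\{h\cdot(f\circ\varphi):f\in L_N\},\qquad
\wh{\mathcal{V}}=\{\wh h\cdot(f\circ\varphi):f\in \wh L_N\},\qquad
\gamma_\C=\varphi^{-1}(\gamma_\M),\\
\mathcal{W}=\frac{(\lambda\circ\varphi)\,\phi'}{h\,\wh h},\qquad
\mathfrak{R}_{rN}^{\mathcal{W}}(\omega,\zeta)=\wh h(\omega)R_N^\lambda(\varphi(\omega),\varphi(\zeta))h(\zeta).
\end{gather*}
Integrals over $\gamma_\C$ are understood as in \eqref{conv}, transported by $\varphi$.

\begin{theorem}[{\cite[Theorem 1.16]{Ch}}]\label{thm2}
In the setting of Theorem~\ref{thm1}, let $\M$ be connected and of genus $0$. Then $\mathcal{V}$ and $\wh{\mathcal{V}}$ are $rN$-dimensional spaces of polynomials, $\mathfrak{R}_{rN}^{\mathcal{W}}$ is a polynomial, and for all $\omega,\zeta\in\C$:
\begin{itemize}
\item[(a)] $\mathfrak{R}_{rN}^{\mathcal{W}}(\omega,\cdot)\in\mathcal{V}$;
\item[(b)] $\mathfrak{R}_{rN}^{\mathcal{W}}(\cdot,\zeta)\in\wh{\mathcal{V}}$;
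\item[(c)] $\displaystyle\int_{\gamma_\C}p(\omega)\mathcal{W}(\omega)\mathfrak{R}_{rN}^{\mathcal{W}}(\omega,\zeta)\,d\omega=p(\zeta)$ for all $p\in\mathcal{V}$;
\item[(d)] $\displaystyle\int_{\gamma_\C}\mathfrak{R}_{rN}^{\mathcal{W}}(\omega,\zeta)\mathcal{W}(\zeta)p(\zeta)\,d\zeta=p(\omega)$ for all $p\in\wh{\mathcal{V}}$.
\end{itemize}
Furthermore, if $\mathcal{R}_{rN}^{\mathcal{W}}$ stands for the CD kernel of the scalar weight $\mathcal{W}$ on $\gamma_\C$, then
\begin{itemize}
\item[(e)] $d=r-1\iff \wh d=r-1\iff \mathcal{V}=\mathcal{P}_{rN-1}\iff\wh{\mathcal{V}}=\mathcal{P}_{rN-1}\iff\mathfrak{R}_{rN}^{\mathcal{W}}=\mathcal{R}_{rN}^{\mathcal{W}}$.
\end{itemize}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof2}.
\end{proof}

\begin{remark}\label{rem:compare}
The argument in \cite{Ch} has three parts, which change as follows.
\begin{itemize}
\item The spectral data are obtained there from Kato's perturbation theory \cite{Ka}. One defines eigenprojections by contour integrals of the resolvent, and quotes their analytic continuation, the nature of their singularities and the constancy of their rank. Here we just solve the linear system $(W-\lambda I_r)\e=0$, and $\wh\e$ is given by a formula. Repeated eigenvalues and reducible or singular spectral curves need no separate treatment.
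\item The basic properties of $\mathcal{R}_N^W$ are quoted there from \cite{De,DK}. Here they reduce to the fact that a one-sided inverse of a square matrix is its inverse.
\item Once these inputs are granted, the verification in \cite[Section 3]{Ch} is itself brief. It treats the dimensions and the reproducing properties by separate chains of equivalences, and needs a further chain in genus $0$. Here they all follow from the identity \eqref{key}.
\end{itemize}
In one place we add an argument. In \cite[Section 3.2]{Ch}, the equality $\mathfrak{R}_{rN}^{\mathcal{W}}=\mathcal{R}_{rN}^{\mathcal{W}}$ is deduced from $\mathcal{V}=\mathcal{P}_{rN-1}$ by uniqueness of the CD kernel. This also requires the degree bound in $\omega$, that is, $\wh{\mathcal{V}}=\mathcal{P}_{rN-1}$, which we did not find justified there. The last step of Section~\ref{sec:proof2} supplies it.
\end{remark}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

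\subsection{Proof of Theorem \ref{thm1}}\label{sec:proof1}

Introduce the $rN\times r$ matrix of monomials and the $rN\times rN$ moment matrix
\[
X(z)=\begin{pmatrix}I_r& zI_r&\cdots&z^{N-1}I_r\end{pmatrix}^T,\qquad G=\int_\gamma X(z)W(z)X(z)^T\,dz .
\]
An $r\times r$ polynomial kernel of degree at most $N-1$ in each variable has the form $X(w)^TCX(z)$ with a constant matrix $C$. For this kernel, \eqref{rep1} says that $GCX(z)=X(z)$ for all $z$, that is, $GC=I$. Likewise \eqref{rep2} says that $CG=I$. So the two properties are equivalent, the CD kernel exists exactly when $G$ is invertible, and it then equals $X(w)^TG^{-1}X(z)$.

Now put $F(\z)=X(z)\e(\z)$ and $\wh F(\z)=\wh\e(\z)X(z)^T$. By definition, the $rN$ entries of the column $F$ span $L_N$, and those of the row $\wh F$ span $\wh L_N$. Multiply \eqref{spec} by $X$ on the left and by $X^T$ on the right, and integrate over $\gamma$. Together with the above formula for $\mathcal{R}_N^W$, this gives
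\begin{equation}\label{key}
\int_{\gamma_\M}F(\z)\lambda(\z)\wh F(\z)\,dz=G,\qquad R_N^\lambda(\w,\z)=\wh F(\w)\,G^{-1}F(\z).
\end{equation}
The second formula gives (a) and (b). Let $c$ be a constant row. By the first formula, $cF\equiv0$ forces $cG=0$, and $\wh Fc^T\equiv 0$ forces $Gc^T=0$. In both cases $c=0$, so both spaces have dimension $rN$. Finally, the integral in (c) for $f=cF$ and the integral in (d) for $f=\wh Fc^T$ are, respectively,
\[
c\,G\,G^{-1}F(\z)=f(\z)\qquad\text{and}\qquad \wh F(\w)\,G^{-1}G\,c^T=f(\w).
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm2}}\label{sec:proof2}

The degree of a polynomial vector means the largest degree of its entries. By the choice of $g$ and $\wh g$, the vectors
\[
u=g\cdot(\e\circ\varphi),\qquad \wh u=\wh g\cdot(\wh\e\circ\varphi)
\]
are polynomial and vanish nowhere in $\C$. Their growth at infinity shows that $\deg u=d$ and $\deg\wh u=\wh d$. The column $U=h\cdot(F\circ\varphi)$ consists of the blocks $a^kb^{N-1-k}u$, $0\leq k\leq N-1$, so it is polynomial of degree exactly $r(N-1)+d$. Similarly, the row $\wh U=\wh h\cdot(\wh F\circ\varphi)$ is polynomial of degree $r(N-1)+\wh d$. The entries of $U$ and $\wh U$ span $\mathcal{V}$ and $\wh{\mathcal{V}}$, and the substitution $\z=\varphi(\zeta)$ turns \eqref{key} into
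\[
\int_{\gamma_\C}U(\zeta)\mathcal{W}(\zeta)\wh U(\zeta)\,d\zeta=G,\qquad
\mathfrak{R}_{rN}^{\mathcal{W}}(\omega,\zeta)=\wh U(\omega)\,G^{-1}U(\zeta).
\]
The lines following \eqref{key}, read with $U,\mathcal{W},\wh U$ in place of $F,\lambda,\wh F$, give the dimensions and (a)--(d).

We turn to (e). The space $\mathcal{V}$ has dimension $rN$, and the largest degree of its elements is $r(N-1)+d$. Hence $d\geq r-1$, with equality if and only if $\mathcal{V}=\mathcal{P}_{rN-1}$. The same holds for $\wh d$ and $\wh{\mathcal{V}}$. If both spaces equal $\mathcal{P}_{rN-1}$, then (a)--(c) say that $\mathfrak{R}_{rN}^{\mathcal{W}}$ is the CD kernel of $\mathcal{W}$. Conversely, if it is the CD kernel, then $\wh U(\omega)G^{-1}U(\zeta)$ has degree at most $rN-1$ in $\zeta$. Since the entries of $\wh U$ are linearly independent, $\deg U\leq rN-1$, and so $d=r-1$.

It remains to show that $d=r-1$ if and only if $\wh d=r-1$. Suppose that $d=r-1$. The entries of $u$ are linearly independent, as those of $U$ are, so they form a basis of $\mathcal{P}_{r-1}$. The B\'ezoutian of $a$ and $b$ is a non-zero polynomial of degree at most $r-1$ in each variable. It can therefore be written as
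\[
\frac{a(\zeta)b(\omega)-a(\omega)b(\zeta)}{\zeta-\omega}=v(\omega)u(\zeta),\qquad 0\neq v\in\mathcal{P}_{r-1}^{1\times r}.
\]
For generic $\omega$, let $\zeta_2,\dots,\zeta_r$ be the solutions of $\phi(\zeta)=\phi(\omega)$ other than $\omega$. The vectors $u(\zeta_2),\dots,u(\zeta_r)$ are non-zero multiples of $r-1$ columns of $E(\phi(\omega))$, so they span a hyperplane. The row $v(\omega)$ annihilates them by the last display, and $\wh u(\omega)$ does so because $E^{-1}E=I_r$. Thus $v=\rho\,\wh u$ for a non-zero rational function $\rho$. As $\wh u$ vanishes nowhere, $\rho$ is a polynomial. Hence $\wh d\leq\deg v\leq r-1$, which gives $\wh d=r-1$. Exchanging the roles of $u$ and $\wh u^T$ proves the reverse implication. \qed

\appendix

\section{On the existence of spectral data}\label{app}

We prove Proposition~\ref{prop}. The following two facts involve no matrices and can be found in \cite[\S 8]{Fo}.
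\begin{itemize}
\item[(i)] If $q\in\C(z)[t]$ is monic and irreducible of degree $n$, then there is a connected $n$-sheeted surface with a meromorphic function $\lambda$ such that $q(z,t)=\prod_{k=1}^n(t-\lambda(z^{(k)}))$ for generic $z$.
\item[(ii)] If $f$ is meromorphic on an $n$-sheeted surface, then $\sum_{k=1}^n f(z^{(k)})$ is a rational function of $z$.
\end{itemize}

\paragraph{Construction of $\M$, $\lambda$ and $\e$.} Apply (i) to the distinct monic irreducible factors of $\det(tI_r-W(z))$. This gives connected surfaces $S_1,\dots,S_s$, each carrying a function $\lambda$. The product of these factors has non-zero discriminant. So for generic $z$, the function $\lambda$ matches the points of $S_1\sqcup\dots\sqcup S_s$ above $z$ bijectively with the distinct eigenvalues of $W(z)$.

The meromorphic functions on $S_i$ form a field. Solve $(W-\lambda I_r)v=0$ by row reduction over this field, and let $v_{i,1},\dots,v_{i,m_i}$ be the resulting basis of solutions, one for each free variable. Only finitely many functions occur in this computation. Away from their poles and from the zeros of the pivots, the same steps solve the numerical system $(W(z)-\lambda(\z)I_r)v=0$. Hence, for generic $\z\in S_i$, the vectors $v_{i,1}(\z),\dots,v_{i,m_i}(\z)$ are a basis of the eigenspace of $W(z)$ for $\lambda(\z)$.

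Let $\M$ be the disjoint union of $m_i$ copies of $S_i$, for $i=1,\dots,s$, and set $\e=v_{i,j}$ on the $j$-th copy of $S_i$. The values of $\e$ above a generic $z$ consist of one basis for each eigenspace of $W(z)$. Since $W(z)$ is diagonalizable, they form a basis of $\C^r$. Therefore $\M$ has $r$ sheets, $E(z)$ is invertible, and the first equality in \eqref{spec} holds.

\paragraph{Construction of $\wh\e$.} The matrix $T(z)=E(z)E(z)^T=\sum_k\e(z^{(k)})\e(z^{(k)})^T$ is rational by (ii), and it is invertible for generic $z$. Since $E^{-1}=E^TT^{-1}$, the rows of $E(z)^{-1}$ are the values above $z$ of the meromorphic function
\[
\wh\e(\z)=\e(\z)^TT(z)^{-1}.
\]
This completes the proof. \qed

\end{document}
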